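\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathsf{E}\,}
\newcommand{\Prob}{\mathsf{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\maj}{maj}

\begin{document}

\begin{center}
{\bf On the Salem--Zygmund theorem for the Walsh system\\ and self-similar M- and U-sets}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
We prove that the symmetric Cantor set of constant ratio $\xi$ is a $U$-set for the Walsh system if and only if $1/\xi$ is a power of two. In particular, the ternary Cantor set is an $M$-set, and the Walsh series of the Cantor measure is a null-series. More generally, a self-similar set with endpoints $0$ and $1$ is a $U$-set exactly when it has measure zero, its ratios are reciprocals of powers of two up to sign, and its translations are rational. The effect of dilations is also studied.
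\end{center}

Bibliography: 26 titles.

\section*{Introduction}

By Cantor's theorem of 1870, a trigonometric series converging to zero at every point has zero coefficients. D.\,E.~Men'shov \cite{menshov} discovered that convergence almost everywhere is not enough. Given a system of functions, one calls $E$ a {\it $U$-set}, or a {\it set of uniqueness}, if only the trivial series converges to zero at all points outside $E$. Otherwise $E$ is an {\it $M$-set}. A nontrivial series converging to zero almost everywhere is a {\it null-series}.

The model examples of the theory are the Cantor sets of constant ratio
\[
C_\xi:=\Big\{(1-\xi)\sum_{j\ge0}\omega_j\xi^j\colon\ \omega_j\in\{0,1\}\Big\},\qquad 0<\xi<\tfrac12 .
\]
The Salem--Zygmund theorem \cite{salem-zygmund,salem}, which completed work of N.\,K.~Bari and I.\,I.~Piatetski-Shapiro, states that $C_\xi$ is a $U$-set for the trigonometric system if and only if $1/\xi$ is a Pisot number. Building on results of J.~Li and T.~Sahlsten \cite{li-sahlsten} and J.~Br\'emont \cite{bremont}, P.\,P.~Varj\'u and H.~Yu \cite{varju-yu} extended this description to self-similar sets.

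Uniqueness theory for the Walsh system goes back to A.\,A.~Shneider \cite{shneider} and N.\,J.~Fine \cite{fine}; see the survey \cite{wade-survey} and \cite[Chapter~7]{sws}. Null-series and $M$-sets of measure zero were constructed in \cite{shneider,coury,skvortsov-76,skvortsov-77,gevorkian}. Known classes of $U$-sets include the dyadic $H$-sets (W.\,R.~Wade \cite{wade-79}) and the Dirichlet sets (K.~Yoneda \cite{yoneda}). B.~Aubertin \cite{aubertin} studied sets defined by Pisot elements of a field of formal power series. For recent work on multiple series see \cite{kp,kazakova}.

These results concern sets adapted to binary expansions. The set $C_\xi$ is of this kind when $1/\xi$ is a power of two, and it is then a $U$-set by a classical argument. The Walsh counterpart of the Salem--Zygmund theorem asks what happens for the other ratios. To the best of our knowledge, this question has remained open even for the ternary set $C_{1/3}$.

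The difficulty is that the natural measure on $C_\xi$ is an infinite convolution with respect to ordinary addition, so its Walsh coefficients have no product formula. For $\xi=1/3$, indices with a bounded number of binary ones can be handled by the theorem of H.\,G.~Senge and E.\,G.~Straus \cite{senge-straus} on integers with few digits in two bases. The distribution of $2^kx$ modulo one on $C_{1/3}$ is also central to recent work on dyadic approximation \cite{dlww,chow-yu}. A general Walsh coefficient, however, involves the parity of an arbitrary and arbitrarily large set of binary digits of $x$.

In \S~\ref{S:main} we answer the question for all ratios. Theorem~\ref{T:SZ} shows that \emph{$C_\xi$ is a $U$-set for the Walsh system if and only if $1/\xi\in\{4,8,16,\dots\}$}. For every other Pisot number $1/\xi$, the set $C_\xi$ is thus a $U$-set for the trigonometric system and an $M$-set for the Walsh system.

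The main step is Theorem~\ref{T:decay} on the decay of the Walsh coefficients of Bernoulli convolutions. It covers, for example, the Cantor measure and the Bernoulli convolution of the golden ratio, whose Fourier transforms do not tend to zero (see \cite{erdos,salem}).

Theorem~\ref{T:self} is the Walsh counterpart of the Varj\'u--Yu theorem. It describes all self-similar $U$-sets with endpoints $0$ and $1$; overlaps and negative ratios are allowed.

In contrast to the trigonometric case, some normalization is necessary. By Theorem~\ref{T:dil}, the set $sC_{1/3}$ is an $M$-set for all algebraic $s$, but a $U$-set for a residual set of $s$. For any self-similar set with more than one point, the dilations that can produce a $U$-set form a set of Hausdorff dimension zero. We do not describe these exceptional dilations completely.

Our starting point is an idea of A.\,D.~Kazakova and M.\,G.~Plotnikov \cite{kp}, who use the local coefficients of V.\,A.~Skvortsov \cite{skvortsov-77}. They split a Walsh function into a coarse factor, constant on cells, and a fine factor. They place different patterns in different cells, so that each fine factor has a nonzero local coefficient in at most one cell \cite[Lemma~3.1]{kp}. This gives an $M$-set, whereas the same pattern in all cells gives a $U$-set \cite[Corollary~4.6]{kp}. In a Cantor set we cannot choose the patterns. We show that arithmetic does it for us: the cells lie in such varied positions relative to the dyadic grid that the local coefficients are small in most of them. Exact orthogonality is replaced by a second moment estimate (Lemma~\ref{L:many}) and a cancellation among binary carries (Lemma~\ref{L:carry}).

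The paper is arranged as follows. Definitions and two known criteria are collected in \S~\ref{S:prelim}. The sets and series are introduced in \S~\ref{S:constr}, and the estimates are proved in \S~\ref{S:lemmas}.

The arithmetic part relies on Pisot's theorem, applied as in \cite{salem}, and on C.\,L.~Stewart's use of linear forms in logarithms \cite{stewart}. In passing to general self-similar sets we borrow standard devices that appear in \cite{varju-yu}.

\section{Preliminaries}\label{S:prelim}

\subsection{Notation}

$\N$ is the set of positive integers and $\N_0:=\N\cup\{0\}$. A \emph{power of two} is a number $2^l$ with $l\in\N$. We write $\#A$ for cardinality and $|A|$ for Lebesgue measure. The symbols $\Prob$ and $\mathsf E$ denote probability and expectation.

For real $x$, $\lfloor x\rfloor$ and $\{x\}$ are its integer and fractional parts, $\|x\|$ is its distance to $\Z$, and $e(x):=e^{2\pi ix}$. The \emph{binary digits} of $x$ are $x_k:=\lfloor 2^{k+1}x\rfloor \bmod 2$, $k\in\N_0$. For an index $n\in\N_0$ we write instead $n=\sum_k n_k2^k$ with $n_k\in\{0,1\}$.

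$\Lambda_r$ is the set of sums of at most $r$ terms $\pm2^k$, $k\in\N_0$. Merging terms with equal exponents, we can write every nonzero $\lambda\in\Lambda_r$ as
\begin{equation}\label{E:lambda}
\lambda=\sum_{i=1}^s u_i2^{k_i},\qquad s\le r,\quad u_i=\pm1,\quad k_1>\dots>k_s\ge0 .
\end{equation}
No nonempty subsum of \eqref{E:lambda} vanishes, and $|\lambda|\ge2^{k_1-r+1}$.

\subsection{Basic definitions and preliminary facts}

\subsubsection{}
The \emph{Rademacher functions} are $R_k(x):=(-1)^{x_k}=R_0(2^kx)$, and the \emph{Walsh functions} in Paley order are $W_n:=\prod_kR_k^{n_k}$. They are $1$-periodic. A \emph{dyadic interval of rank $k$} is an interval $[m2^{-k},(m+1)2^{-k})\subset[0,1)$. If $q<2^k$, then $W_q$ is constant on each such interval $I$, with value denoted by $W_q(I)$. We have
\begin{equation}\label{E:walsh}
W_{2^km+q}(x)=W_m(2^kx)W_q(x),\qquad
\sum_{q<2^k}W_q(I)W_q=2^k\mathbf 1_I\ \text{ on }[0,1).
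\end{equation}

\subsubsection{}
The partial sums of a Walsh series $\sum_{n\ge0}a_nW_n$ are $S_N:=\sum_{n<N}a_nW_n$. From now on, $E\subset[0,1]$ is called an $M$-set if some nontrivial Walsh series converges to zero at every point of $[0,1)\setminus E$; we say that this series \emph{realizes} $E$. Otherwise $E$ is a $U$-set. Any set containing an $M$-set is an $M$-set. The \emph{Walsh coefficients} of a finite measure $\nu$ are $\widehat\nu_n:=\int W_n\,d\nu$.

\subsubsection{}\label{Sub:pisot}
A \emph{Pisot number} is a real algebraic integer $\theta>1$ whose other conjugates have modulus less than $1$. The integers $2,3,\dots$ are included. We use Pisot's theorem (see \cite[Chapter~I]{salem}):

\emph{If $\theta>1$ and $\beta\ne0$ are real and $\sum_{j\ge0}\|\beta\theta^j\|^2<\infty$, then $\theta$ is a Pisot number and $\beta\in\Q(\theta)$.}

\subsubsection{}
Let $\hgt\beta$ be the absolute logarithmic height of an algebraic number $\beta$. It satisfies
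\[
\hgt\beta^j=|j|\hgt\beta,\qquad \hgt(\beta_1\beta_2)\le\hgt\beta_1+\hgt\beta_2,\qquad
\hgt\sum_{i=1}^s\beta_i\le\sum_{i=1}^s\hgt\beta_i+\log s .
\]
If $\beta\ne0$ has degree at most $D$, then
\begin{equation}\label{E:liouville}
\big|\log|\beta'|\big|\le D\hgt\beta\quad\text{for every conjugate $\beta'$ of $\beta$.}
\end{equation}
We need Baker's inequality in the following form, which follows from E.\,M.~Matveev's theorem \cite{matveev}; see \cite[Theorem~9.4]{bms}.

\emph{Let $\beta_1,\beta_2,\beta_3$ be positive elements of a real number field of degree $D$. Let $b_1,b_2,b_3$ be integers with $|b_i|\le B$, where $B\ge3$. If $\beta_1^{b_1}\beta_2^{b_2}\beta_3^{b_3}\ne1$, then}
\begin{equation}\label{E:baker}
\log\big|\beta_1^{b_1}\beta_2^{b_2}\beta_3^{b_3}-1\big|\ge-C(D)\log B\prod_{i=1}^3\max\{1,\hgt\beta_i\}.
\end{equation}

\subsection{Auxiliary results}

The next two criteria are known (cf.\ \cite{shneider,wade-79,sws} and \cite[Proposition~1.4]{kp}). We include their short proofs.

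\begin{prop}\label{P:M}
Let $\nu$ be a nonzero finite positive measure without atoms, carried by a compact set $E\subset[0,1]$. If $\widehat\nu_n\to0$, then $E$ is an $M$-set, realized by $\sum\widehat\nu_nW_n$.
\end{prop}

\begin{proof}
The series is nontrivial because $\widehat\nu_0>0$. Let $x\in[0,1)\setminus E$, and let $I\ni x$ be a dyadic interval, of rank $k$, disjoint from $E$. By \eqref{E:walsh}, for every $m\in\N_0$,
\[
\sum_{q<2^k}\widehat\nu_{2^km+q}W_{2^km+q}(x)=2^kW_m(2^kx)\int_IW_m(2^ky)\,d\nu(y)=0 .
\]
Hence $S_{2^km}(x)=0$ for all $m$, and $|S_N(x)|\le2^k\sup_{n>N-2^k}|\widehat\nu_n|\to0$.
\end{proof}

\begin{prop}\label{P:U}
Let $E\subset[0,1]$ be compact and let $\Delta$ be a dyadic interval. Suppose that there are infinitely many $k$ such that $\{2^kx\}\notin\Delta$ for all $x\in E$. Then $E$ is a $U$-set.
\end{prop}

\begin{proof}
Let $\sum a_nW_n$ converge to zero outside $E$. We may assume that the $a_n$ are real. The series converges at some point, so $a_n\to0$. Define a linear functional $\tau$ on Walsh polynomials by $\tau(W_n):=a_n$, and put $\tau(I):=\tau(\mathbf 1_I)$. By \eqref{E:walsh}, for $I$ of rank $k$ and $x\in I$,
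\[
\tau(I)=|I|\,S_{2^k}(x),\qquad |\tau(I)|\le2^{-k}\sum_{n<2^k}|a_n|\to0\quad(k\to\infty).
\]

We claim that $\tau(I)=0$ if $I\cap E=\emptyset$. Otherwise, after a change of sign, $\tau(I)>c|I|$ for some $c>0$. Split $I$ into its left half $I_1$, the next quarter $I_2$, and so on. The remainders are dyadic intervals of growing rank, so $\tau(I)=\sum_j\tau(I_j)$. Thus $\tau(I_j)>c|I_j|$ for some $j$, and the closure of $I_j$ lies in $I$. Repeating this step, we obtain nested intervals with a common point $x\in I$. Then $S_{2^k}(x)>c$ for infinitely many $k$, a contradiction.

Let $l$ be the rank of $\Delta$. Fix $n$, and take $k$ as in the hypothesis with $2^k>n$. The function $W_n(x)\mathbf 1_\Delta(\{2^kx\})$ is a linear combination of indicators of dyadic intervals disjoint from $E$, so $\tau$ vanishes on it. By \eqref{E:walsh} this reads
\[
a_n+\sum_{0<m<2^l}W_m(\Delta)\,a_{2^km+n}=0 .
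\]
Letting $k\to\infty$ gives $a_n=0$.
\end{proof}

\section{Construction of $M$-sets and null-series}\label{S:constr}

Let $\theta>1$, $\delta\ne0$ and $a$ be real numbers. Let $\omega_0,\omega_1,\dots$ be independent random variables, each equal to $0$ or $1$ with probability $1/2$. Put
\[
X:=a+\delta\sum_{j\ge0}\omega_j\theta^{-j}.
\]
The distribution $\nu$ of $X$ is a \emph{Bernoulli convolution}. Its support, the set of all values of $X$, is denoted by $E(a,\delta,\theta)$. In particular, $C_\xi=E(0,1-\xi,1/\xi)$. The series we study is
\begin{equation}\label{E:series}
\sum_{n\ge0}\widehat\nu_nW_n,\qquad \widehat\nu_n=\E W_n(X).
\end{equation}

The measure $\nu$ has no atoms. Indeed, if $\theta^N>2$, then the sum over $j\in N\N_0$ determines all its digits $\omega_j$, so it has no atoms; and it is independent of the remaining sum. Replacing $\omega_j$ by $1-\omega_j$ changes $a$ and the sign of $\delta$. We therefore assume in the proofs that $\delta>0$.

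For $J\in\N_0$ write
\[
X=Y_J+Z_J,\qquad Z_J:=\delta\sum_{j\ge J}\omega_j\theta^{-j}\in[0,\ell_J],\qquad
\ell_J:=\frac{\delta\theta^{-J}}{1-\theta^{-1}} .
\]
The variables $Y_J$ and $Z_J$ are independent. The value $y$ of $Y_J$ selects a \emph{cell} $[y,y+\ell_J]$. For a Walsh function $w$, the quantity $\E w(y+Z_J)$ is its normalized \emph{local coefficient} in that cell.

For $A\subset\N_0$ and $y\in\R$ put
\[
Q_A(y):=\sum_{j\in A}\|y\theta^{-j}\|^2,\qquad Q:=Q_{\N_0}.
\]
The triangle inequality gives
\begin{equation}\label{E:Qsub}
Q_A(y-y')\le2Q_A(y)+2Q_A(y').
\end{equation}
Since $|\cos\pi t|\le\exp(-\|t\|^2)$, we also have
\begin{equation}\label{E:char}
\Big|\E e\Big(\lambda\delta\sum_{j\in A}\omega_j\theta^{-j}\Big)\Big|
=\prod_{j\in A}|\cos\pi\delta\lambda\theta^{-j}|\le\exp(-Q_A(\delta\lambda)).
\end{equation}
The series \eqref{E:series} will be shown to converge to zero outside $E(a,\delta,\theta)$ under the following arithmetic condition:
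\begin{equation}\label{E:Q}
\text{for every }r\in\N,\qquad Q(\delta\lambda)\to\infty\quad\text{as }|\lambda|\to\infty,\ \lambda\in\Lambda_r .
\end{equation}

Now consider finitely many maps $f_i(x)=\xi_ix+t_i$ with $0<|\xi_i|<1$. The \emph{self-similar set} they generate is the unique nonempty compact set $F$ with $F=\bigcup_if_i(F)$. Let $z_i$ be the fixed point of $f_i$. If $F$ has more than one point, then the $z_i$ are not all equal. We write composition as a product.

Suppose that two compositions of the $f_i$ have the form
\begin{equation}\label{E:pair}
x\mapsto x/\theta+t,\qquad x\mapsto x/\theta+t+\delta,\qquad \theta>1,\ \delta\ne0 .
\end{equation}
Both map $F$ into itself, so $F\supset E(t\theta/(\theta-1),\delta,\theta)$. We then call $(\theta,\delta)$ a \emph{pair of $F$}. If $z_i\ne z_j$ and $p\in\N$, a direct computation with $f_i^{2p}f_j^2$ and $f_j^2f_i^{2p}$ gives the pair
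\begin{equation}\label{E:comm}
\theta=\xi_i^{-2p}\xi_j^{-2},\qquad \delta=(1-\xi_i^{2p})(1-\xi_j^2)(z_i-z_j).
\end{equation}
Composing the maps \eqref{E:pair} with $f_i$ on both sides, we see that
\begin{equation}\label{E:conj}
\text{if $(\theta,\delta)$ is a pair of $F$, then so is $(\theta\xi_i^{-2},\,\xi_i\delta)$.}
\end{equation}

\section{Auxiliary lemmas}\label{S:lemmas}

We first estimate the autocorrelation of a Walsh function under ordinary translation,
\[
\gamma_n(h):=\int_0^1W_n(x)W_n(x+h)\,dx .
\]

\begin{lem}\label{L:carry}
Let $n,L\in\N$ and $h\in\R$. Let $\mathcal K$ be a set of positions $k$ such that $n_k=1$ and $\|2^{k+2}h\|\ge2^{-L}$. Suppose that any two elements of $\mathcal K$ differ by at least $L+2$. Then
\[
|\gamma_n(h)|\le(1-2^{-L-1})^{\#\mathcal K}.
\]
\end{lem}

\begin{proof}
In the addition of $x$ and $h$, the carry into position $k$ is
\[
c_k:=\big\lfloor\{2^{k+1}x\}+\{2^{k+1}h\}\big\rfloor\in\{0,1\}.
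\]
It depends only on $h$ and the digits $x_j$ with $j>k$. We have
\[
(x+h)_k\equiv x_k+h_k+c_k \pmod2,\qquad c_{k-1}=\maj(x_k,h_k,c_k)\quad(k\ge1),
\]
where $\maj$ is the majority of three bits. Therefore
\begin{equation}\label{E:carry}
W_n(x)W_n(x+h)=W_n(h)\,(-1)^{\sum_kn_kc_k}.
\end{equation}

For $k\in\mathcal K$ consider the set
\[
A_k:=\{x\in[0,1)\colon x_k=h_k,\ \ x_{k+2}=\dots=x_{k+L+1}=1-h_{k+1}\}.
\]
These sets have measure $2^{-L-1}$. They are independent, because they involve disjoint blocks of digits. None of them involves a digit $x_{k+1}$ with $k\in\mathcal K$.

Let $x\in A_k$. If $h_{k+1}=1$, then $\{2^{k+2}x\}<2^{-L}$ and $\{2^{k+2}h\}\le1-2^{-L}$, so $c_{k+1}=0$. If $h_{k+1}=0$, then $\{2^{k+2}x\}\ge1-2^{-L}$ and $\{2^{k+2}h\}\ge2^{-L}$, so $c_{k+1}=1$. In both cases $c_{k+1}\ne h_{k+1}$, and hence $c_k=x_{k+1}$. Moreover, if $k\ge1$, then $c_{k-1}=h_k$ whatever $c_k$ is. Thus changing the digit $x_{k+1}$ changes $c_k$ and no other carry. Since $n_k=1$, it reverses the sign of \eqref{E:carry}.

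For $x\in\bigcup_{k\in\mathcal K}A_k$, change $x_{k+1}$ for the least $k$ with $x\in A_k$. Up to a countable set, this is a measure-preserving involution of the union. So the integral of \eqref{E:carry} over the union is zero. The complement of the union has measure $(1-2^{-L-1})^{\#\mathcal K}$.
\end{proof}

The next lemma says that the local coefficient of a product of many Rademacher functions is small for most positions of the cell.

\begin{lem}\label{L:local}
For every $\eps\in(0,1)$ there is $r=r(\eps,\theta)$ with the following property. If $k_1>\dots>k_r\ge0$, $w=R_{k_1}\cdots R_{k_r}$ and $\ell_J>\eps2^{-k_r}/\theta$, then
\[
\int_0^1\big(\E w(y+Z_J)\big)^2dy\le3\eps^2 .
\]
\end{lem}

\begin{proof}
Let $w=W_n$, and put $h:=Z_J-Z_J'$, where $Z'_J$ is an independent copy of $Z_J$. The integral equals $\E\gamma_n(h)$.

The variable $\zeta:=(1-\theta^{-1})\sum_{j\ge0}\omega_j\theta^{-j}$ takes values in $[0,1]$ and has no atoms. So we can choose $L\ge3$ such that
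\[
\sup_{x\in\R}\Prob\big(|\zeta-x|<2^{1-L}\theta\big)\le\eps^2 .
\]
Choose $N$ with $(1-2^{-L-1})^N\le\eps^2$, and put
\[
b:=\lceil\log_2(\theta/\eps)\rceil,\qquad r:=b+2N(L+2).
\]
All but at most $b$ of the $k_i$ satisfy $k_i\ge k_r+b$. Among them we select a set $\mathcal K_0$ of $2N$ positions, any two of which differ by at least $L+2$.

Fix $k\in\mathcal K_0$. Then $2^{k+2}\ell_J>4$. Let $J'>J$ be the least index with $s:=2^{k+2}\ell_{J'}\le1/2$, so that $s>1/(2\theta)$. We can write
\[
2^{k+2}h=s\zeta'+V,
\]
where $\zeta':=Z_{J'}/\ell_{J'}$ is distributed as $\zeta$ and is independent of $V$. For fixed $V$, the right-hand side stays in an interval of length at most $1/2$. It can therefore come within $2^{-L}$ of at most one integer. It follows that
\[
\Prob\big(\|2^{k+2}h\|<2^{-L}\big)\le\sup_{x\in\R}\Prob\big(|\zeta-x|<2^{-L}/s\big)\le\eps^2 .
\]

By Markov's inequality, outside an event of probability at most $2\eps^2$, at least $N$ positions $k\in\mathcal K_0$ satisfy $\|2^{k+2}h\|\ge2^{-L}$. In that case $|\gamma_n(h)|\le\eps^2$ by Lemma~\ref{L:carry}. Since $|\gamma_n|\le1$, we obtain $\E|\gamma_n(h)|\le3\eps^2$.
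\end{proof}

In Lemmas~\ref{L:few} and~\ref{L:many} we assume \eqref{E:Q} and use the following approximation.

By \eqref{E:char} and \eqref{E:Q}, $\E e(m2^kX)\to0$ as $k\to\infty$ for each integer $m\ne0$. By Weyl's criterion,
\begin{equation}\label{E:weyl}
\E g(2^kX)\to\int_0^1g(x)\,dx\qquad(k\to\infty)
\end{equation}
for every $1$-periodic Riemann integrable function $g$.

Fix $r\in\N$ and $\eta>0$. Let $\rho$ be a trigonometric Fej\'er mean of $R_0$ with $\int_0^1|R_0-\rho|\le\eta$. It is real, $|\rho|\le1$, and all its frequencies are odd. For $k_1>\dots>k_r\ge0$ put
\[
w:=R_{k_1}\cdots R_{k_r},\qquad P(x):=\prod_{i=1}^r\rho(2^{k_i}x)=\sum_\lambda p_\lambda e(\lambda x).
\]
We have $|w(x)-P(x)|\le\sum_i|R_0-\rho|(2^{k_i}x)$. By \eqref{E:weyl},
\begin{equation}\label{E:approx}
\int_0^1|w-P|^2\le2r\eta,\qquad \E|w(X)-P(X)|\le r\eta+o(1).
\end{equation}
Here and in the two lemmas, $o(1)$ refers to $k_r\to\infty$ with $r$ and $\rho$ fixed, and is uniform in the other $k_i$. Furthermore, with $r':=r\deg\rho$ and a constant $C=C(r,\rho)$,
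\begin{equation}\label{E:freq}
\sum_\lambda|p_\lambda|\le C,\qquad\text{each frequency of $P$ lies in $\Lambda_{r'}$ and is an odd multiple of $2^{k_r}$.}
\end{equation}

\begin{lem}\label{L:few}
Assume \eqref{E:Q}, and fix $q\in\N_0$ and $r\in\N$. Then $\E(W_qR_{k_1}\cdots R_{k_r})(X)\to0$ as $k_r\to\infty$, uniformly in $k_1>\dots>k_r$.
\end{lem}

\begin{proof}
Take $\eta>0$ and a $1$-periodic trigonometric polynomial $\Pi$ with $\E|W_q(X)-\Pi(X)|\le\eta$. By \eqref{E:approx},
\[
|\E(W_qw)(X)|\le|\E(\Pi P)(X)|+(r+1)\eta+o(1).
\]
By \eqref{E:freq}, the frequencies of $\Pi P$ lie in $\Lambda_{r'+\deg\Pi}$ and have modulus at least $2^{k_r}-\deg\Pi$. The sum of the moduli of its coefficients is bounded. Hence $\E(\Pi P)(X)=o(1)$ by \eqref{E:char} and \eqref{E:Q}. It remains to let $\eta\to0$.
\end{proof}

\begin{lem}\label{L:many}
Assume \eqref{E:Q}. For every $\eps\in(0,1)$ there are $r,K\in\N$ such that $|\widehat\nu_n|\le6\eps$ whenever $n_k=1$ for at least $r$ positions $k\ge K$.
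\end{lem}

\begin{proof}
Take $r$ from Lemma~\ref{L:local} and put $\eta:=\eps^2/(2r)$. Let $k_1>\dots>k_r$ be the positions of the $r$ highest ones of $n$, and put $k:=k_r$. Then
\[
W_n=W_q\,w,\qquad q<2^k,\qquad w=R_{k_1}\cdots R_{k_r}.
\]
Let $J$ be the least index with $\ell_J\le\eps2^{-k}$. For large $k$ we have $J\ge1$, and so $\ell_J>\eps2^{-k}/\theta$. Write $Y:=Y_J$ and $Z:=Z_J$.

We first remove the coarse factor $W_q$. It is constant on dyadic intervals of rank $k$, and $0\le X-Y\le\eps2^{-k}$. Thus $W_q(X)=W_q(Y)$ unless $\{2^kX\}\le\eps$. By \eqref{E:weyl}, this event has probability $\eps+o(1)$. Put
\[
g(y):=\E P(y+Z)=\sum_\lambda p_\lambda\chi_Z(\lambda)e(\lambda y),
\]
where $\chi_V(\lambda):=\E e(\lambda V)$ for a random variable $V$. By \eqref{E:approx} and the independence of $Y$ and $Z$,
\begin{equation}\label{E:cells}
|\widehat\nu_n|\le\big|\E W_q(Y)P(Y+Z)\big|+2\eps+r\eta+o(1)
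\le\big(\E|g(Y)|^2\big)^{1/2}+2\eps+r\eta+o(1).
\end{equation}

Next we compare the average over the cells with the average over all positions. We have
\[
\E|g(Y)|^2=\sum_{\lambda,\lambda'}p_\lambda\overline{p_{\lambda'}}\,\chi_Z(\lambda)\overline{\chi_Z(\lambda')}\,\chi_Y(\lambda-\lambda').
\]
The terms with $\lambda=\lambda'$ add up to $\int_0^1|g|^2$. For the other terms, put $A:=\{j\colon j\ge J\}$ and $A':=\N_0\setminus A$. By \eqref{E:char} and \eqref{E:Qsub},
\[
\begin{split}
|\chi_Z(\lambda)\chi_Z(\lambda')\chi_Y(\lambda-\lambda')|
&\le\exp\big(-Q_A(\delta\lambda)-Q_A(\delta\lambda')-Q_{A'}(\delta(\lambda-\lambda'))\big)\\
&\le\exp\big(-\tfrac12Q(\delta(\lambda-\lambda'))\big).
\end{split}
\]
The last bound does not depend on $J$. By \eqref{E:freq}, $\lambda-\lambda'$ lies in $\Lambda_{2r'}$ and is a nonzero multiple of $2^k$. So by \eqref{E:Q} and \eqref{E:freq} these terms contribute $o(1)$, that is,
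\begin{equation}\label{E:second}
\E|g(Y)|^2=\int_0^1|g(y)|^2dy+o(1).
\end{equation}

Finally, Minkowski's inequality, Lemma~\ref{L:local} and \eqref{E:approx} give
\[
\Big(\int_0^1|g|^2\Big)^{1/2}\le\sqrt3\,\eps+\sqrt{2r\eta}=(\sqrt3+1)\eps .
\]
Together with \eqref{E:cells} and \eqref{E:second}, this yields $|\widehat\nu_n|\le(\sqrt3+7/2)\eps+o(1)$. The right-hand side is less than $6\eps$ once $k$ is large enough.
\end{proof}

The remaining lemmas serve to verify \eqref{E:Q}.

\begin{lem}\label{L:digits}
Let $\theta$ be a Pisot number with minimal polynomial $M(z)=\sum_{i=0}^dM_iz^i$, and put $H:=\sum_i|M_i|$. For every $y>0$ there are integers $b_j$, $j\ge d$, vanishing for $j>d+\log_\theta(2y)$, such that
\[
\sum_{j\ge d}|b_j|\le H^2Q(y),\qquad
\Big|\theta M'(\theta)\,y-\sum_{j\ge d}b_j\theta^j\Big|\le C_0 ,
\]
where $C_0$ depends only on $\theta$.
\end{lem}

\begin{proof}
Write $y\theta^{-j}=N_j+\eta_j$ with $N_j\in\Z$ and $|\eta_j|=\|y\theta^{-j}\|$. Then $N_j=0$ for $j>\log_\theta(2y)$. Define integers $b_j$ by the polynomial identity
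\[
M(z)\sum_{j\ge0}N_jz^j=\sum_{j\ge0}b_jz^j .
\]
They vanish in the stated range, and $\sum_{j\ge0}b_j\theta^j=0$.

For $j\ge d$, the equality $M(\theta)=0$ gives $b_j=-\sum_iM_i\eta_{j-i}$. By Young's inequality,
\[
\sum_{j\ge d}|b_j|\le\sum_{j\ge d}b_j^2\le H^2Q(y).
\]
For $j<d$ we have $b_j\theta^j=y\sum_{i\le j}M_i\theta^i+O(1)$. Consequently
\[
-\sum_{j\ge d}b_j\theta^j=\sum_{j<d}b_j\theta^j
=y\sum_{i=0}^d(d-i)M_i\theta^i+O(1)=-\theta M'(\theta)y+O(1).\qedhere
\]
\end{proof}

For $\theta=3$ and $\alpha=1$, the next lemma is essentially the Senge--Straus theorem \cite{senge-straus}. The proof follows Stewart's method \cite{stewart}.

\begin{lem}\label{L:stewart}
Let $\theta$ be a Pisot number that is not a power of two, and let $\alpha\ne0$ be a real algebraic number. Fix $r\in\N$ and $C_0>0$. Then there are only finitely many $\lambda\in\Lambda_r$ such that $|\alpha\lambda-\Sigma|\le C_0$ for some sum $\Sigma$ of at most $r$ terms $\pm\theta^j$, $j\in\N_0$.
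\end{lem}

\begin{proof}
Write $\lambda\ne0$ in the form \eqref{E:lambda}. Write $\Sigma$ with the least possible number of terms, so that no nonempty subsum of it vanishes. The \emph{size} of a term $\pm2^j$ or $\pm\theta^j$ is the logarithm of its modulus. Let $T$ be the largest size. Since $|\lambda|\le re^T$, it suffices to show that $T$ cannot be large. The constants $C_i$ below depend only on $\theta,\alpha,r,C_0$.

Suppose that $T$ is large, and put $\sigma:=(\log T)^2$. There are at most $2r$ terms, and one of them has size $T$. Hence one of the disjoint intervals $(T-\sigma^{i+1},T-\sigma^i]$, $1\le i\le2r$, contains no size. For this $i$ put $G:=\sigma^i$. We may assume that $\sigma G\le T$.

Let $U$ and $V$ be the sums of the terms of size greater than $T-G$ in $\lambda$ and in $\Sigma$, respectively. All other terms have size at most $T-\sigma G$, so
\begin{equation}\label{E:UV}
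|\alpha U-V|\le C_1e^{T-\sigma G}.
\end{equation}

Put $k:=\lfloor T/\log2\rfloor$ and $m:=\lfloor T/\log\theta\rfloor$, and write $U=2^kU_0$, $V=\theta^mV_0$. Then $U_0$ and $V_0$ are sums of at most $r$ terms $\pm2^{-j}$ and $\pm\theta^{-j}$, respectively, with $0\le j\le C_2G$. Their heights are therefore at most $C_3G$. By \eqref{E:liouville}, each of $|\alpha U|$ and $|V|$ is either zero or at least $e^{T-C_4G}$. At least one of $U,V$ is a nonempty subsum, hence nonzero. As $\sigma$ is large, \eqref{E:UV} forces both to be nonzero.

Put $\beta:=\alpha U_0/V_0\in\Q(\theta,\alpha)$. Dividing \eqref{E:UV} by $|V|$, we get
\[
\hgt\beta\le C_5G,\qquad |\beta\,2^k\theta^{-m}-1|\le e^{-\sigma G/2}.
\]
In particular, $\beta>0$. If $\beta2^k\theta^{-m}\ne1$, then \eqref{E:baker} gives $\sigma G/2\le C_6G\log T$. This is false for large $T$.

Thus $2^k\theta^{-m}=1/\beta$, and
\[
\hgt(2^k\theta^{-m})\le C_5G\le C_5(\log T)^{4r}.
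\]
But this height is at least a positive multiple of $T$. If $\theta$ is an integer, it has an odd prime factor, whose $m$-th power divides the denominator of $2^k\theta^{-m}$. If $\theta$ is irrational, then $2^k\theta^{-m}$ has a conjugate of modulus at least $2^k$, and \eqref{E:liouville} applies. This contradiction bounds $T$.
\end{proof}

\begin{lem}\label{L:Q}
Condition \eqref{E:Q} holds in each of the following cases$:$

$(\mathrm a)$ $\theta$ is not a Pisot number$;$

$(\mathrm b)$ $\theta$ is a power of two and $\delta$ is irrational$;$

$(\mathrm c)$ $\theta$ is a Pisot number other than a power of two, and $\delta$ is algebraic.

\noindent For every $\theta>1$, the set of $\delta$ for which \eqref{E:Q} fails has Hausdorff dimension zero.
\end{lem}

\begin{proof}
The function $Q$ is even. So if \eqref{E:Q} fails, then for some $r$ we have $Q(\delta\lambda)\le r$ along a sequence $\lambda\to+\infty$ in $\Lambda_r$.

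Suppose that along a subsequence $\delta\lambda=\beta_\lambda\theta^{m_\lambda}$, where the integers $m_\lambda$ tend to infinity and $\beta_\lambda\to\beta\ne0$. For fixed $N$ and large $\lambda$ we have $\sum_{j=0}^N\|\beta_\lambda\theta^j\|^2\le r$. Passing to the limit and using item~\ref{Sub:pisot}, we conclude that
\begin{equation}\label{E:limit}
\theta\text{ is a Pisot number and }\beta\in\Q(\theta).
\end{equation}

(a) Choose $m_\lambda$ so that $\beta_\lambda\in[1,\theta)$, and pass to a convergent subsequence. Then \eqref{E:limit} is a contradiction.

(b) Let $\theta=2^l$, and write $\lambda$ in the form \eqref{E:lambda}. Pass to a subsequence along which $s$, the signs $u_i$ and the residue of $k_1$ modulo $l$ are constant, and each $k_1-k_i$ is constant or tends to infinity. Then $2^{-k_1}\lambda$ tends to a rational number, which is nonzero because subsums do not vanish. With $m_\lambda:=\lfloor k_1/l\rfloor$, the limit $\beta$ is a nonzero rational multiple of $\delta$. This contradicts \eqref{E:limit}.

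(c) Apply Lemma~\ref{L:digits} to $y=\delta\lambda$. With $\alpha:=\theta M'(\theta)\delta$, the number $\alpha\lambda$ lies within $C_0$ of a sum of at most $H^2r$ terms $\pm\theta^j$. By Lemma~\ref{L:stewart}, with $H^2r$ in place of $r$, this is possible for only finitely many $\lambda$.

For the last assertion we may assume that $\theta$ is a Pisot number. Fix $r$. By \eqref{E:lambda}, the number of $\lambda\in\Lambda_r\cap[2^k,2^{k+1})$ grows at most polynomially in $k$. By Lemma~\ref{L:digits}, for each such $\lambda$ the set $\{\delta\in(0,r]\colon Q(\delta\lambda)\le r\}$ is covered by polynomially many intervals of length $O(2^{-k})$. The points that are covered for infinitely many $k$ form a set of dimension zero. It remains to take the union over $r$.
\end{proof}

\section{Main results}\label{S:main}

\begin{theorem}\label{T:decay}
Suppose that $\theta$ and $\delta$ satisfy \eqref{E:Q}$;$ for instance, let one of the cases $(\mathrm a)$--$(\mathrm c)$ of Lemma~\ref{L:Q} hold. Then, for every $a\in\R$, the Walsh coefficients $\widehat\nu_n$ of the Bernoulli convolution $\nu$ tend to zero. If $E(a,\delta,\theta)\subset[0,1]$, then this set is an $M$-set, realized by the series \eqref{E:series}.
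\end{theorem}

\begin{proof}
Fix $\eps\in(0,1)$, and take $r$ and $K$ from Lemma~\ref{L:many}. Suppose that $|\widehat\nu_n|>6\eps$ for infinitely many $n$. Each such $n$ has fewer than $r+K$ binary ones. Pass to a subsequence along which the number of ones is constant and, for each $i$, the position of the $i$-th highest one is constant or tends to infinity. Along this subsequence
\[
W_n=W_qR_{k_1}\cdots R_{k_s},\qquad k_1>\dots>k_s\to\infty,
\]
with fixed $q$ and $s\ge1$. This contradicts Lemma~\ref{L:few}. Hence $\widehat\nu_n\to0$. The second assertion follows from Proposition~\ref{P:M}.
\end{proof}

\begin{theorem}\label{T:SZ}
Let $0<\xi<1/2$. The set $C_\xi$ is a $U$-set for the Walsh system if and only if $1/\xi$ is a power of two. For all other $\xi$, including $\xi=1/3$, the Walsh series of the natural measure on $C_\xi$ is a null-series realizing $C_\xi$, and every nonempty relatively open subset of $C_\xi$ is an $M$-set.
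\end{theorem}

\begin{proof}
Let $1/\xi=2^l$. For $j<k$ the number $2^{lk}(1-\xi)\xi^j$ is an integer, so $2^{lk}C_\xi\subset C_\xi+\Z$ for all $k$. The set $C_\xi+\Z$ misses every dyadic interval contained in $(\xi,1-\xi)$. By Proposition~\ref{P:U}, $C_\xi$ is a $U$-set.

Now suppose that $\theta:=1/\xi$ is not a power of two, and put $\delta:=1-\xi$. If $\theta$ is not a Pisot number, case (a) of Lemma~\ref{L:Q} holds. If it is, then $\delta$ is algebraic and case (c) holds. So Theorem~\ref{T:decay} applies. The series is a null-series because $|C_\xi|=0$.

Finally, let $O$ be an open set meeting $C_\xi$. Then $\nu(O)>0$, so there is a dyadic interval $I$ with $\overline I\subset O$ and $\nu(I)>0$. Since $\mathbf 1_I$ is a Walsh polynomial, the Walsh coefficients of $\mathbf 1_I\nu$ tend to zero. By Proposition~\ref{P:M}, $\overline I\cap C_\xi$ is an $M$-set, and so is $O\cap C_\xi$.
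\end{proof}

\begin{theorem}\label{T:self}
Let $F$ be the self-similar set generated by the maps $f_i(x)=\xi_ix+t_i$, $0<|\xi_i|<1$, and suppose that $\min F=0$ and $\max F=1$. Then $F$ is a $U$-set for the Walsh system if and only if $|F|=0$, every $1/|\xi_i|$ is a power of two, and every $t_i$ is rational.
\end{theorem}

\begin{proof}
\emph{Sufficiency.} Let $|\xi_i|=2^{-l_i}$ and $l:=\max_il_i$, and let $q$ be a common denominator of the $t_i$. Fix $k\in\N$ and $x\in F$. There is a sequence $i_1,i_2,\dots$ such that $x\in f_{i_1}\cdots f_{i_s}(F)$ for all $s$. Take the largest $s\ge0$ with $l_{i_1}+\dots+l_{i_s}\le k$. Then
\[
x=\sum_{j=1}^s\xi_{i_1}\cdots\xi_{i_{j-1}}t_{i_j}+\xi_{i_1}\cdots\xi_{i_s}y,\qquad y\in F,
\]
and therefore
\[
2^kx\in\bigcup_{0\le j<l}\ \bigcup_{u=\pm1}\big(q^{-1}\Z+u2^jF\big).
\]
The set on the right does not depend on $k$. It is closed, $1$-periodic and of measure zero, so it misses some dyadic interval. By Proposition~\ref{P:U}, $F$ is a $U$-set.

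\emph{Necessity.} Let $F$ be a $U$-set. Then $|F|=0$, since otherwise Proposition~\ref{P:M} would apply to Lebesgue measure restricted to $F$, by Bessel's inequality. By Theorem~\ref{T:decay}, no pair $(\theta,\delta)$ of $F$ falls under the cases (a)--(c). So every pair has the following properties:

(i) $\theta$ is a Pisot number, and in particular algebraic;

(ii) if $\delta$ is algebraic, then $\theta$ is a power of two;

(iii) if $\theta$ is a power of two, then $\delta$ is rational.

For each $i$ there is $j$ with $z_j\ne z_i$. Applying (i) to \eqref{E:comm} with $p=1$ and $p=2$, we see that $\xi_i$ is algebraic.

Since $F=\bigcup_if_i(F)$, we may number the maps so that $f_1$ sends one of the points $0,1$ to $0$, and $f_2$ sends one of them to $1$. Their fixed points then satisfy
\begin{equation}\label{E:ends}
z_1\in\Big\{0,\ \frac{|\xi_1|}{1+|\xi_1|}\Big\},\qquad z_2\in\Big\{1,\ \frac1{1+|\xi_2|}\Big\}.
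\end{equation}
Thus $z_1<1/2<z_2$, and both numbers are algebraic. By \eqref{E:comm}, $F$ has a pair $(\theta_0,\delta_0)$ with $\delta_0$ algebraic. By \eqref{E:conj}, for each $i$ it also has the pair $(\theta_0\xi_i^{-2},\xi_i\delta_0)$, and $\xi_i\delta_0$ is algebraic.

Properties (ii) and (iii) now show that $\theta_0$ and $\theta_0\xi_i^{-2}$ are powers of two, and that $\delta_0$ and $\xi_i\delta_0$ are rational. So $\xi_i$ is rational and $\xi_i^{-2}$ is a power of two. Hence $1/|\xi_i|$ is a power of two.

By \eqref{E:ends}, $z_1$ is rational. If $z_i\ne z_1$, then (iii), applied to \eqref{E:comm} with $j=1$, shows that $z_i-z_1$ is rational. Thus all $z_i$ are rational, and so are all $t_i=(1-\xi_i)z_i$.
\end{proof}

The last theorem shows what happens when the normalization of Theorem~\ref{T:self} is dropped.

\begin{theorem}\label{T:dil}
$(1)$ Let $F\subset\R$ be a self-similar set with more than one point. There is a set $\mathcal N\subset\R$ of Hausdorff dimension zero such that $a+sF$ is an $M$-set for the Walsh system whenever $s\notin\mathcal N$ and $a+sF\subset[0,1]$.

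$(2)$ The set $sC_{1/3}$ is an $M$-set for every algebraic $s\in(0,1)$. It is a $U$-set for every $s$ in a dense $G_\delta$ subset of $(0,1)$.
\end{theorem}

\begin{proof}
(1) By \eqref{E:comm}, $F$ contains a set $E(a_0,\delta,\theta)$. For $s\ne0$, the set $a+sF$ then contains $E(a+sa_0,s\delta,\theta)$. Apply the last assertion of Lemma~\ref{L:Q} and Theorem~\ref{T:decay}.

(2) We have $sC_{1/3}=E(0,2s/3,3)$. For algebraic $s$, case (c) of Lemma~\ref{L:Q} holds and Theorem~\ref{T:decay} applies.

For $K\in\N$ put
\[
O_K:=\big\{s\in(0,1)\colon |2^ks-3^m|<1/24\ \text{ for some integers }k\ge K,\ m\ge0\big\}.
\]
This set is open. It is dense because $\log2/\log3$ is irrational. Let $s\in\bigcap_KO_K$. Then $|2^ks-3^m|<1/24$ for infinitely many $k$, with suitable $m$. For such $k$ and all $x\in C_{1/3}$, the point $2^ksx$ is at distance less than $1/24$ from $3^mx\in C_{1/3}+\Z$. Since $C_{1/3}+\Z$ misses $(1/3,2/3)$, we get $\{2^ksx\}\notin[3/8,1/2)$. By Proposition~\ref{P:U}, $sC_{1/3}$ is a $U$-set.
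\end{proof}

\end{document}
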